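\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\Z{\mathbb Z}

\begin{document}
\title{An elementary proof of the Harris--Kesten Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof that bond percolation on $\Z^2$
has no infinite cluster at $p=1/2$, and has one for every $p>1/2$. The first
statement, due to Harris, is derived from the variance of the binomial
distribution. The second, due to Kesten, is derived from a quadratic
inequality by induction on the number of edges. The only planar input is
that an $n+1$ by $n$ rectangle is crossed with probability $1/2$ at $p=1/2$.
\end{abstract}

\section{Introduction}

We begin with the model; the book of Grimmett~\cite{Grimmett} has much more
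background. Regard $\Z^2$ as a graph, two points being adjacent if they are
at distance $1$. Under the measure $\Pr_p$, with expectation $\E_p$, the
edges are independently {\em open} with probability $p$ and {\em closed}
otherwise. Two sets of vertices are {\em joined} in a subgraph $G$ if some
path of open edges of $G$, possibly of length zero, runs from one to the
other. The {\em open cluster} $C_v$ is the set of vertices joined to $v$ in
$\Z^2$, and
\[
 \theta(p)=\Pr_p(|C_0|=\infty).
\]
Let $E_\infty$ be the event that some open cluster is infinite. If
$\theta(p)=0$ then $\Pr_p(E_\infty)=0$ by countability, and if $\theta(p)>0$
then $\Pr_p(E_\infty)=1$ by Kolmogorov's $0/1$-law. The function $\theta$ is
increasing, and the {\em critical probability} is
$p_H=\inf\{p:\theta(p)>0\}$.

Harris~\cite{Harris} proved in 1960 that $\theta(1/2)=0$, and
Kesten~\cite{Kesten} proved in 1980 that $\theta(p)>0$ for all $p>1/2$. Thus
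$p_H=1/2$. Bollob\'as and Riordan~\cite{BR} obtained both results from a
short proof of the rectangle-crossing estimate of Russo~\cite{Russo} and
Seymour and Welsh~\cite{SW}, using the sharp-threshold theorem of Friedgut
and Kalai~\cite{FK} for the second.

The simplest route we know of in the literature is the one pointed out by
Duminil-Copin and Tassion~\cite{DT}. Harris' Theorem is proved by Zhang's
argument (see~\cite[Lemma 11.12]{Grimmett}), which rests on the uniqueness of
the infinite cluster~\cite{AKN,BK}. Kesten's Theorem is deduced from the
sharpness of the phase transition, first proved by
Menshikov~\cite{Menshikov} and Aizenman and Barsky~\cite{AB}. The short proof
of sharpness in~\cite{DT} combines an iteration with a differential
inequality obtained from Russo's formula; that of Vanneuville~\cite{V} uses
stochastic domination along an exploration.

Here we simplify both halves of this route. For Harris' Theorem we start as
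in the version of Zhang's argument given in~\cite{DC}: if $\theta(1/2)>0$,
then a large box is likely to be joined to each side of a much larger square.
Uniqueness is normally used to link the paths going left and right. We avoid
it by placing many boxes in one rectangle. Given that any one of them has all
its edges open, a crossing is likely; since the number of such boxes is
concentrated, a crossing is likely without any conditioning.

For Kesten's Theorem we compare $\E_p s^{|C_0|}$ with $\E_{1/2}|C_0|$ by
deleting one edge at a time. The closest earlier work is
Vanneuville's~\cite{V}, from which we take the idea that this generating
function bounds the effect of adding one vertex to a partly explored cluster.
Our induction replaces the stochastic domination used there by the
factorization of a quadratic. It gives $\theta(p)\ge(2p-1)/p^2$, a little
more than the bound $(2p-1)/p$ that follows from~\cite{DT}.

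The resulting proof needs no Russo--Seymour--Welsh estimate, no uniqueness
theorem, no threshold theorem or differential inequality, and no topology.
Beyond basic probability it uses two standard facts, and we prove both.

The paper is arranged as follows. The two standard facts, Harris' Lemma and
self-duality, occupy Sections~\ref{sec_prelim} and~\ref{sec_dual}. Harris'
Theorem is proved in Section~\ref{sec_H}. The induction is carried out in
Section~\ref{sec_ind} and applied to Kesten's Theorem in
Section~\ref{sec_K}; these two sections do not depend on
Section~\ref{sec_H}. Section~\ref{sec_ext} records a further consequence.

\section{Preliminaries}\label{sec_prelim}

A function of the states of the edges is {\em decreasing} if opening an edge
never increases it, and an event is decreasing if its indicator is. The
following lemma is from~\cite{Harris}.

\begin{lemma}\label{l_harris}
If $f$ and $g$ are decreasing functions of the states of finitely many edges,
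then $\E_p(fg)\ge \E_p(f)\,\E_p(g)$.
\end{lemma}

\begin{proof}
For one edge the covariance is $p(1-p)(f(0)-f(1))(g(0)-g(1))\ge0$, where $0$
means closed and $1$ open. In general, let $\omega$ be the state of one edge.
By induction on the number of edges,
$\E_p(fg\mid\omega)\ge\E_p(f\mid\omega)\,\E_p(g\mid\omega)$. Both factors are
decreasing in $\omega$, so the one-edge case finishes the proof.
\end{proof}

\section{Self-duality}\label{sec_dual}

An {\em $a$ by $b$ rectangle} is the subgraph of $\Z^2$ induced by a translate
of $[0,a]\times[0,b]$. For a rectangle $R$, let $H(R)$ be the event that its
left and right sides are joined in $R$. The next lemma, and the parity
argument that proves it, are well known.

\begin{lemma}\label{l_half}
If $R$ is an $n+1$ by $n$ rectangle, then $\Pr_{1/2}(H(R))=1/2$.
\end{lemma}

\begin{proof}
Take $R=[0,n+1]\times[0,n]$. The edges in its left and right sides do not
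affect $H(R)$. For every other edge $e$ of $R$, let $e^*$ be $e$ turned
through a right angle about its midpoint, and call $e^*$ open if $e$ is
closed. The edges $e^*$ form a graph $R^*$, whose vertices are the centres of
the unit squares of $R$, together with a bottom row and a top row of vertices
of degree one. Let $V$ be the event that these two rows are joined in $R^*$.
The map $(x,y)\mapsto(y+1/2,x-1/2)$ carries $R$, less the edges in its left
and right sides, onto $R^*$, and these sides onto the two rows. Hence
$\Pr_{1/2}(V)=\Pr_{1/2}(H(R))$, and it suffices to show that $V$ holds if and
only if $H(R)$ fails.

Suppose that $H(R)$ fails. Let $F$ be the set of edges of $R$ with exactly one
end joined to the left side in $R$. Then
\begin{itemize}
\item[$(*)$] all edges of $F$ are closed; $F$ has no edge in the left or right
side of $R$, an odd number in the bottom side, and an even number in each unit
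square.
\end{itemize}
So in the graph $\{e^*:e\in F\}$ the centres of the squares have even degree,
while an odd number of bottom vertices have degree one. Each component has an
even number of vertices of odd degree, so some component contains both a
bottom vertex and a top vertex. Thus $V$ holds.

Conversely, given an open path in $R^*$ from bottom to top, the set $F$ of
edges that it crosses satisfies $(*)$. Colour $(x,y)$ with the parity of the
number of edges of $F$ on the segment from $(0,y)$ to $(x,y)$. The ends of an
edge differ in colour exactly when the edge is in $F$: this is clear for
horizontal edges, and for a vertical edge it follows by summing over the unit
squares to its left. The left side of $R$ is even and, by $(*)$, the right
side is odd. So every path between them uses an edge of $F$, and $H(R)$ fails.
\end{proof}

\begin{corollary}\label{c_chi}
$\E_{1/2}|C_0|=\infty$.
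\end{corollary}

\begin{proof}
If an $n+1$ by $n$ rectangle is crossed, then one of the $n+1$ vertices in its
left side has a cluster of size more than $n$. Hence
$\Pr_{1/2}(|C_0|>n)\ge 1/(2n+2)$. Now sum over $n\ge1$.
\end{proof}

\section{A proof of Harris' Theorem}\label{sec_H}

In this section $\Pr=\Pr_{1/2}$ and $\E=\E_{1/2}$. Write $S_n=[-n,n]^2$.
We first show that a box that is likely to meet an infinite cluster is likely
to be joined to the far side of a slightly elongated square. The proof
combines the `square-root trick' of Zhang's argument with the observation,
familiar from~\cite{BGN,GM}, that a box is unlikely to be joined to only a few
points of a distant boundary unless it is joined to none.

\begin{lemma}\label{l_arm}
Fix integers $k,t\ge1$, and let $\eta$ be the probability that $B=S_k$ meets
no infinite open cluster. For $n\ge k$, let $D_n$ be the event that $B$ is not
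joined in $R_n=[-n,n+t]\times[-n,n]$ to the right side of $R_n$. Then
$\limsup_{n\to\infty}\Pr(D_n)\le\eta^{1/4}$.
\end{lemma}

\begin{proof}
Call an edge an {\em exit} of $S_n$ if it has exactly one end in $S_n$, and
this end is joined to $B$ in $S_n$. The set of exits is determined by the
states of the edges of $S_n$; let $X_n$ be its size. We have $X_n=0$ exactly
when no open path from $B$ reaches the boundary of $S_n$, so
$\Pr(X_n=0)\to\eta$. If all exits of $S_n$ are closed then $X_{n+1}=0$, so
\[
 \sum_{j\ge1}2^{-j}\,\Pr(X_n=j)\le\Pr(X_{n+1}=0)-\Pr(X_n=0)\to0 .
\]
Hence $\Pr(X_n=j)\to0$ for each $j\ge1$.

Prolong each exit, away from $S_n$, to a straight path of length $t$. These
paths share no edges with each other or with $S_n$. If $D_n$ and its three
rotations about the origin all hold, then none of these paths is open. The
four events are decreasing and equally likely, so Lemma~\ref{l_harris} gives
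\[
 \Pr(D_n)^4\le\sum_{j\ge0}(1-2^{-t})^j\,\Pr(X_n=j).
\]
By dominated convergence, the right-hand side tends to $\eta$.
\end{proof}

The remaining step is to correlate the crossing event with the number of fully
open boxes. Correlations of this type are a standard tool; see Benjamini, Kalai
and Schramm~\cite{BKS} for single edges, and Wu and Yang~\cite[Section 4]{WY},
who adapt the uniqueness proof of~\cite{AKN}, for boxes.

\begin{theorem}\label{th_H}
$\theta(1/2)=0$.
\end{theorem}

\begin{proof}
Suppose not. Then $\Pr(E_\infty)=1$, so we may choose $B=S_k$ with
$\eta<8^{-4}$. Let $\delta>0$ be the probability that all edges of $B$ are
open. Choose an integer $m\ge25/\delta$, and set $t=(2k+1)m$. By
Lemma~\ref{l_arm} there is an $n\ge k$ with $\Pr(D_n)\le1/8$. Write $R=R_n$ and
$H=H(R)$. Since $R$ is wider than it is tall, Lemma~\ref{l_half} gives
$\Pr(H)\le1/2$.

Let $0\le x\le t$. With probability at least $7/8$, an open path in $R+(x,0)$
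runs from $B+(x,0)$ to the right side of $R+(x,0)$. Stopping this path when it
first meets the right side of $R$, we see that $B+(x,0)$ is joined in $R$ to
the right side of $R$ with probability at least $7/8$. Reflecting $R$ from left
to right replaces $x$ by $t-x$, so the same bound holds for the left side.

Consider the disjoint boxes $B_i=B+((2k+1)i,0)$, $1\le i\le m$. Let $J_i$ be
the event that $B_i$ is joined in $R$ both to the left side and to the right
side, so $\Pr(J_i^c)\le1/4$. Let $O_i$ be the event that all edges of $B_i$ are
open. Then $O_i\cap J_i\subset H$. Also, $J_i$ does not depend on the edges of
$B_i$, since a path may be started at its last vertex in $B_i$. Therefore
\[
 \Pr(O_i\cap H^c)\le\Pr(O_i)\,\Pr(J_i^c)\le\delta/4 .
\]
The number $N$ of events $O_i$ that hold is binomial, with mean
$\mu=m\delta\ge25$ and variance at most $\mu$. Hence
\[
 \mu\,\Pr(H^c)\le\E(N\mathbf 1_{H^c})+\E|N-\mu|\le\mu/4+\sqrt\mu .
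\]
So $\Pr(H^c)\le1/4+1/5<1/2$, contradicting $\Pr(H)\le1/2$.
\end{proof}

\section{Comparing $p$ with $1/2$}\label{sec_ind}

For a finite subgraph $G$ of $\Z^2$ and a set $A$ of its vertices, let $Z(G,A)$
be the number of vertices joined to $A$ in $G$, including those of $A$. For
$0<s<1$ we set $s^\infty=0$. The quantity $1-\E_p s^{|C_0|}$ is the
`magnetization' of~\cite{AB}, and the next lemma should be compared
with~\cite[Theorem 2]{V}.

\begin{lemma}\label{l_ind}
Let $1/2<p<1$, $q=1-p$ and $0<s<1$, and suppose that
$\E_p s^{|C_0|}\ge(q/p)^2$. Then, for all $G$ and $A$, the random variable
$Z=Z(G,A)$ satisfies
\[
 \E_p s^{Z}\le s^{\E_{1/2}Z}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of edges of $G$. If no edge of $G$ has exactly
one end in $A$, then $Z=|A|$ and equality holds. Otherwise, let $e=xy$ be an
edge of $G$ with $x\in A$ and $y\notin A$, and set
\[
 Z_0=Z(G-e,A),\qquad Z_1=Z(G-e,A\cup\{y\}),\qquad a_i=\E_p s^{Z_i}.
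\]
Thus $Z=Z_0$ if $e$ is closed, $Z=Z_1$ if $e$ is open, and neither $Z_i$
depends on the state of $e$.

Let $Y=Z(G-e,\{y\})$. Then $Z_0\le Z_1\le Z_0+Y$ and $Y\le|C_y|$. The functions
$s^{Z_0}$ and $s^Y$ are decreasing, so by Lemma~\ref{l_harris},
\[
 a_0\ge a_1\ge\E_p\bigl(s^{Z_0}s^Y\bigr)\ge a_0\,\E_p s^{|C_y|}\ge a_0(q/p)^2 .
\]
Hence $u=\sqrt{a_1/a_0}$ lies in $[q/p,1]$, and so
\begin{equation}\label{quad}
 q+pu^2-u=(1-u)(q-pu)\le0 .
\end{equation}
Multiplying by $a_0$, and then applying the induction hypothesis to $Z_0$ and
$Z_1$, we obtain
\[
 \E_p s^Z=qa_0+pa_1\le\sqrt{a_0a_1}
 \le s^{(\E_{1/2}Z_0+\E_{1/2}Z_1)/2}=s^{\E_{1/2}Z}. \qedhere
\]
\end{proof}

\section{Deducing Kesten's Theorem}\label{sec_K}

\begin{theorem}\label{th_K}
If $p>1/2$, then $\theta(p)\ge(2p-1)/p^2>0$, and so $\Pr_p(E_\infty)=1$.
\end{theorem}

\begin{proof}
We may assume that $q=1-p>0$. The claim is that $1-\theta(p)\le(q/p)^2$;
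suppose that it fails. Since $\E_p s^{|C_0|}\to1-\theta(p)$ as $s\uparrow1$,
some $s<1$ satisfies the hypothesis of Lemma~\ref{l_ind}. The random variables
$Y_n=Z([-n,n]^2,\{0\})$ increase to $|C_0|$, so for every $n$,
\[
 0<(q/p)^2\le\E_p s^{|C_0|}\le\E_p s^{Y_n}\le s^{\E_{1/2}Y_n}.
\]
But $\E_{1/2}Y_n\to\infty$ by Corollary~\ref{c_chi} and monotone convergence,
so the right-hand side tends to $0$, a contradiction.
\end{proof}

Theorems~\ref{th_H} and~\ref{th_K} make up the Harris--Kesten Theorem; in
particular, $p_H=1/2$.

\section{Extensions}\label{sec_ext}

The induction in Section~\ref{sec_ind} is not tied to the value $1/2$. Let
$0<r<p<1$. The functions $1-p+pv$ and $v^r$ agree at $v=1$, where the first has
the larger derivative, so $1-p+pv\le v^r$ on some interval $[v_0,1]$ with
$0<v_0<1$. Using this with $v=a_1/a_0$ in place of \eqref{quad}, the proof of
Lemma~\ref{l_ind} shows that $\E_p s^Z\le s^{\E_rZ}$ whenever
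$\E_p s^{|C_0|}\ge v_0$. As in Section~\ref{sec_K}, it follows that if
$\theta(p)=0$ then $\E_r|C_0|<\infty$ for all $r<p$.

Taking $p=1/2$, we recover another result of Kesten~\cite{Kesten}: the expected
cluster size in $\Z^2$ is finite exactly when the edge probability is less than
$1/2$. Moreover, the argument of the previous paragraph uses nothing about
$\Z^2$ except that it is locally finite and vertex-transitive. On every such
graph, it therefore reproves the theorem that the expected cluster size is
finite below $p_H$, which goes back to~\cite{Menshikov,AB}.

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in
percolation models, {\em Comm. Math. Phys.} {\bf 108} (1987), 489--526.

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, Uniqueness of the
infinite cluster and continuity of connectivity functions for short and long
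range percolation, {\em Comm. Math. Phys.} {\bf 111} (1987), 505--531.

\bibitem{BGN} D. J. Barsky, G. R. Grimmett and C. M. Newman, Percolation in
half-spaces: equality of critical densities and continuity of the percolation
probability, {\em Probab. Theory Related Fields} {\bf 90} (1991), 111--148.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, Noise sensitivity of
Boolean functions and applications to percolation, {\em Publ. Math. Inst.
Hautes \'Etudes Sci.} {\bf 90} (1999), 5--43.

\bibitem{BR} B. Bollob\'as and O. Riordan, A short proof of the Harris--Kesten
Theorem, {\em Bull. London Math. Soc.} {\bf 38} (2006), 470--484.

\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation,
{\em Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{DC} H. Duminil-Copin, Lectures on the Ising and Potts models on the
hypercubic lattice, arXiv:1707.00520.

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of
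the phase transition for Bernoulli percolation on $\Z^d$, {\em Enseign. Math.}
{\bf 62} (2016), 199--206; arXiv:1502.03051.

\bibitem{FK} E. Friedgut and G. Kalai, Every monotone graph property has a
sharp threshold, {\em Proc. Amer. Math. Soc.} {\bf 124} (1996), 2993--3002.

\bibitem{Grimmett} G. Grimmett, {\em Percolation}, second edition, Springer,
1999.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of
percolation is well behaved, {\em Proc. Roy. Soc. London Ser. A} {\bf 430}
(1990), 439--457.

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a
certain percolation process, {\em Proc. Cambridge Philos. Soc.} {\bf 56}
(1960), 13--20.

\bibitem{Kesten} H. Kesten, The critical probability of bond percolation on the
square lattice equals $1/2$, {\em Comm. Math. Phys.} {\bf 74} (1980), 41--59.

\bibitem{Menshikov} M. V. Menshikov, Coincidence of critical points in
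percolation problems, {\em Soviet Math. Dokl.} {\bf 33} (1986), 856--859.

\bibitem{Russo} L. Russo, A note on percolation, {\em Z. Wahrsch. Verw.
Gebiete} {\bf 43} (1978), 39--48.

\bibitem{SW} P. D. Seymour and D. J. A. Welsh, Percolation probabilities on the
square lattice, {\em Ann. Discrete Math.} {\bf 3} (1978), 227--245.

\bibitem{V} H. Vanneuville, Exponential decay of the volume for Bernoulli
percolation: a proof via stochastic comparison, arXiv:2304.12110.

\bibitem{WY} W. Wu and S. Yang, A new proof for $\theta(p_c)=0$,
arXiv:2612.32129.

\end{thebibliography}

\end{document}
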